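\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{{\mathbb R}^n}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\av}[1]{\langle #1\rangle}
\let\la=\lambda
\let\a=\alpha

\begin{document}

\title{A characterization of pointwise sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the hypotheses of the Lerner--Ombrosi sparse domination principle by a necessary and sufficient condition that involves no truncations. We also strengthen the conclusion: the grand maximal truncation is dominated together with the operator. As applications, we characterize endpoint sparse bounds by weighted inequalities and determine the weak types of the grand maximal truncation of rough singular integrals.
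\end{abstract}

\keywords{Sparse bounds, maximal truncations, rough singular integrals.}
\subjclass[2020]{42B20, 42B25}
\maketitle

\section{Introduction}
Many weighted inequalities are now proved by comparing an operator $T$ with a positive sum of averages,
\begin{equation}\label{pw}
|Tf(x)|\le C\sum_{Q\in\cS}\av{f}_{s,Q}\chi_Q(x)\quad\text{a.e.}
\end{equation}
Here $\av{f}_{s,Q}=|Q|^{-1/s}\|f\|_{L^s(Q)}$, and $\cS$ is an $\eta$-sparse family of cubes in $\R$ depending on $f$. This means that the cubes $Q\in\cS$ have pairwise disjoint subsets $E_Q$ with $|E_Q|\ge\eta|Q|$. In the dual form, we say that $T$ has an \emph{$(r,t)$-sparse bound} if for some $K,\eta>0$ and all bounded compactly supported $g$,
\begin{equation}\label{form}
\int_{\R}|Tf||g|\le K\sup_{\cS\ \eta\text{-sparse}}\ \sum_{Q\in\cS}\av{f}_{r,Q}\av{g}_{t,Q}|Q|.
\end{equation}

Building on the work of Lacey \cite{La}, Lerner \cite{Le1} proved (\ref{pw}) when both $T$ and its grand maximal truncation
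$$\cM_Tf(x)=\sup_{Q\ni x}\|T(f\chi_{\R\setminus 3Q})\|_{L^\infty(Q)}$$
are of weak type $(s,s)$. Lerner and Ombrosi relaxed these assumptions. Write $\osc_Qu=\esssup_{x',x''\in Q}|u(x')-u(x'')|$ and
$$\cM^{\#}_{T,\a}f(x)=\sup_{Q\ni x}\osc_QT(f\chi_{\R\setminus\a Q}).$$

\vskip 2mm
\noindent{\bf Theorem A} \cite{LO}. {\it Let $1\le q,r<\infty$, $\a\ge3$, and let $T$ be sublinear. Suppose that $\cM^{\#}_{T,\a}$ is of weak type $(r,r)$, and that for some non-increasing $\psi$, all cubes $Q$ and all $f\in L^q(Q)$,
$$|\{x\in Q:|T(f\chi_Q)|>\psi(\la)\av{f}_{q,Q}\}|\le\la|Q|\quad(0<\la<1).$$
Then (\ref{pw}) holds with $s=\max(q,r)$ and $\eta=\frac1{2\a^n}$ for all compactly supported $f\in L^s$.}
\vskip 2mm

Theorem A was extended to $\ell^r$-sums and spaces of homogeneous type by Lorist \cite{Lo}, and to an operator-free setting in \cite{LLO}. Both extensions are sufficient conditions stated through maximal truncations. For other principles see \cite{BRS,CCDO}, and for recent cancellative versions see \cite{CLR,Le3}.

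We improve Theorem A in three respects. First, we remove the truncations. We look only at the function $Tf$, and only on cubes away from the support of $f$:
$$\cN^{\#}_{T,\a}f(x)=\sup\{\osc_QTf:\ Q\ni x,\ f=0\text{ a.e. on }\a Q\},$$
where $\sup\emptyset=0$. Clearly $\cN^{\#}_{T,\a}f\le\cM^{\#}_{T,\a}f$, and $\cN^{\#}_{T,\a}f$ vanishes on the support of $f$. Second, we dominate $\cM_Tf$ as well as $Tf$. Third, we show that our condition is necessary.

Below, $X$ is either of the spaces $L^s_c$, $L^\infty_c$ of compactly supported functions, and all estimates for $T$ refer to $f\in X$. A sublinear operator maps $X$ to a.e.\ finite measurable functions and satisfies $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$ a.e. We write $M$ for the Hardy--Littlewood maximal operator and $M_sf=M(|f|^s)^{1/s}$.

\begin{theorem}\label{main}
Let $1\le s<\infty$, $\a\ge3$ and $\la_0=\frac1{24(54\a)^n}$. For a sublinear operator $T$ on $X$, the following are equivalent.
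\begin{enumerate}
\item[(a)] There is $A>0$ such that for each cube $Q$ and each $f\in X$ supported in $Q$,
$$|\{x\in Q:\max(|Tf|,\cN^{\#}_{T,\a}f)>A\av{f}_{s,Q}\}|\le\la_0|Q|.$$
\item[(b)] There is $C>0$ such that each $f\in X$ has a $\frac1{2\cdot3^n}$-sparse family $\cS$ with
$$|Tf|+\cM_Tf\le C\sum_{Q\in\cS}\av{f}_{s,Q}\chi_Q\quad\text{a.e.}$$
\item[(c)] $T$ has an $(s,1)$-sparse bound.
\item[(d)] There is $B>0$ such that
$$w(\{|Tf|>\la\})\le(B/\la)^s\|f\|_{L^s}^s\quad(\la>0)$$
whenever $f\in X$, $0\le w\in L^\infty_c$, and $Mw\le1$ a.e.\ on $\{f\ne0\}$.
\item[(e)] $T$ and $\cM_T$ are of weak type $(s,s)$.
\end{enumerate}
Each implication changes the constant by a factor that depends only on $n,s,\a,\eta$ and stays bounded as $s\to1$.
\end{theorem}

The bound (\ref{pw}) lies between (b) and (c), so it is equivalent to all five statements. The hypotheses of Theorem A give (a) with
$$A=\psi(\la_0/2)+(2/\la_0)^{1/r}\|\cM^{\#}_{T,\a}\|_{L^r\to L^{r,\infty}}.$$
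The level $\la_0$ differs from the one in \cite{LO} by a dimensional factor, and its order $\a^{-n}$ is optimal (Example \ref{ex1}).

Since (e) is necessary, the conditions above describe the same operators as Lerner's principle. The gain is that no estimate for a maximal truncation has to be supplied: such an estimate now follows from information about $T$ alone. For rough singular integrals, where $\cM_T$ was the obstacle \cite{Le2}, this gives a sparse bound for $\cM_T$ itself.

The closest earlier work is that of Laukkarinen and Lorist \cite{LL}, who proved that sparse domination of a bilinear form implies convex body domination. Their key step is a randomization that removes the diagonal contribution of the stopping cubes. Lemma \ref{dec} is a version of this decoupling device for sublinear operators and level sets. Their work also addresses pointwise domination, and for linear $T$ we do not claim the passage from (c) to (\ref{pw}) as new. To our knowledge, the sufficiency of (a) and (d), the necessity of (e), and the bound for $\cM_T$ in (b) are new, even for linear $T$.

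Section 2 contains the proof of Theorem \ref{main}, and Section 3 its analogue for $(r,t)$-sparse bounds. In Section 4 we characterize endpoint sparse bounds by $A_1$ weights. Section 5 is devoted to examples.

\section{Proof of Theorem \ref{main}}
Cubes are open, have sides parallel to the axes, and partitions are understood up to null sets. In particular, the level sets of our maximal operators are open. We set $\av{u}_{\infty,Q}=\|u\|_{L^\infty(Q)}$.

We begin with two lemmas that are also used in later sections. The first replaces many different truncations of $f$ by a single function.

\begin{lemma}\label{dec}
Let $T$ be sublinear, $1\le p\le\infty$, $f\in X$ and $\la>0$. Let $\mathcal R$ be a finite family of cubes such that
$$\av{T(f\chi_{\R\setminus3R})}_{p,R}>3\la\quad(R\in\mathcal R).$$
Then there are cubes $R_j\in\mathcal R$ and a function $h=f\chi_G$ such that
\begin{enumerate}
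\item[(i)] the $3R_j$ are pairwise disjoint and $|\bigcup_{R\in\mathcal R}R|\le5\cdot9^n\sum_j|R_j|$;
\item[(ii)] $h=0$ on $3R_j$ and $\av{Th}_{p,R_j}>\la$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Vitali lemma, there are $R_1,\dots,R_N\in\mathcal R$ such that the $3R_j$ are disjoint and the $9R_j$ cover all cubes of $\mathcal R$. Put $I=\{1,\dots,N\}$. For $J\subset I$ define
$$f_J=f\chi_{\R\setminus\bigcup_{j\in J}3R_j},\qquad B(J)=\{j\in J:\av{Tf_J}_{p,R_j}>\la\}.$$

Fix $j$. The map $J\mapsto J'=(I\setminus J)\cup\{j\}$ is an involution of the $2^{N-1}$ sets containing $j$. Every $i\ne j$ belongs to exactly one of $J,J'$, and therefore
$$f\chi_{\R\setminus3R_j}=f_J+f_{J'}-f_I.$$
By sublinearity, $j\in B(J)\cup B(J')\cup B(I)$. Thus either $j\in B(I)$, or $j\in B(J)$ for at least $2^{N-2}$ sets $J$. In both cases
$$1\le\chi_{B(I)}(j)+4\cdot2^{-N}\sum_{J\subset I}\chi_{B(J)}(j).$$
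Multiplying by $|R_j|$ and summing over $j$, we obtain
$$\sum_{j\in I}|R_j|\le5\max_{J\subset I}\sum_{j\in B(J)}|R_j|.$$
Take a maximizing $J$, set $h=f_J$, and keep the cubes with $j\in B(J)$.
\end{proof}

A cube $Q$ that meets both $R_j$ and $\R\setminus3R_j$ is larger than $R_j$, so $R_j\subset3Q$. Consequently, if $\phi\ge0$ is supported in $\bigcup_jR_j$ and $\int_{R_j}\phi\le|R_j|$ for all $j$, then
\begin{equation}\label{geo}
M\phi\le3^n\quad\text{outside }\bigcup_j3R_j.
\end{equation}

\begin{lemma}\label{sep}
Let $1\le r,t<\infty$ with $\frac1r+\frac1t>1$, and let $a,b,m>0$. Suppose that $\|f\|_{L^r}^r\le a^rm$ and $\|g\|_{L^t}^t\le b^tm$. Suppose also that $\av{f}_{r,Q}\le a$ and $\av{g}_{t,Q}\le b$ for every cube $Q$ on which neither $f$ nor $g$ vanishes a.e. Then for every $\eta$-sparse $\cS$,
$$\sum_{Q\in\cS}\av{f}_{r,Q}\av{g}_{t,Q}|Q|\le C_{n,r,t}\,\eta^{-1}abm.$$
For $t=1$ and $r\le2$ the constant depends only on $n$.
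\end{lemma}

\begin{proof}
We may take $a=b=1$. Let $u=\min(M_rf,1)$ and $v=\min(M_tg,1)$. Each term is at most $\eta^{-1}\int_{E_Q}uv$, so the sum is at most $\eta^{-1}\int uv$. Choose $r<q<t'$, with $q=2r$ if $t=1$. Integrating the weak type inequality for $M$ gives
$$\int u^q\le\frac{3^nq}{q-r}\,m,\qquad\int v^{q'}\le\frac{3^nq'}{q'-t}\,m.$$
H\"older's inequality completes the proof.
\end{proof}

Next we treat $T$ alone. Once the bad cubes have been controlled, the stopping time argument is that of \cite{Le1}.

\begin{prop}\label{suff}
Condition {\rm(a)} implies (\ref{pw}) with $C=6A$ and $\eta=\frac1{2\cdot3^n}$.
\end{prop}

\begin{proof}
Fix a cube $Q$ and put $F=f\chi_{3Q}$. We claim that there are disjoint dyadic subcubes $P_i$ of $Q$ with $\sum_i|P_i|\le\frac12|Q|$ such that, a.e.\ on $Q$,
\begin{equation}\label{rec}
|T(f\chi_{3Q})|\le6A\av{f}_{s,3Q}+\sum_i|T(f\chi_{3P_i})|\chi_{P_i}.
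\end{equation}
This is trivial if $F=0$, so assume that $\av{f}_{s,3Q}=1$.

Call a dyadic subcube $R$ of $Q$ \emph{bad} if $\|T(F\chi_{\R\setminus3R})\|_{L^\infty(R)}>6A$. Apply Lemma \ref{dec} to $F$ and any finite family of bad cubes, with $p=\infty$ and $\la=2A$. We obtain cubes $R_j$ and a function $h$ supported in $3Q$ with $\av{h}_{s,3Q}\le1$.

Divide $R_j$ into $\nu^n$ equal cubes, where $\nu=\lceil\a/2\rceil\le\a$. One of them, say $S_j$, satisfies $\|Th\|_{L^\infty(S_j)}>2A$. Also $\a S_j\subset3R_j$, so $h=0$ on $\a S_j$. If $\osc_{S_j}Th>A$, then $\cN^{\#}_{T,\a}h>A$ on $S_j$. Otherwise $|Th|>A$ a.e.\ on $S_j$. Hence (a), applied to $h$ on $3Q$, gives $\sum_j|S_j|\le3^n\la_0|Q|$. By Lemma \ref{dec}(i), the union of all bad cubes has measure at most $5(27\a)^n\la_0|Q|$.

Let $E$ be the union of the bad cubes and the set $\{x\in Q:|TF|>A\}$. Using (a) once more, we get
$$|E|\le6(27\a)^n\la_0|Q|=2^{-n-2}|Q|.$$
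Let $P_i$ be the maximal dyadic subcubes of $Q$ with $|P_i\cap E|>2^{-n-1}|P_i|$. They cover almost all of $E$, and $\sum_i|P_i|\le\frac12|Q|$. By maximality $|P_i\cap E|\le\frac12|P_i|$, so no $P_i$ is bad. Thus $|TF|\le A$ a.e.\ on $Q\setminus\bigcup_iP_i$, while $|TF|\le6A+|T(f\chi_{3P_i})|$ a.e.\ on $P_i$. This proves (\ref{rec}).

Now iterate (\ref{rec}). The $k$-th generation has measure at most $2^{-k}|Q|$, so almost every point lies in finitely many generations. We obtain a $\frac12$-sparse family $\mathcal F_Q$ of subcubes of $Q$ with
$$|T(f\chi_{3Q})|\le6A\sum_{P\in\mathcal F_Q}\av{f}_{s,3P}\chi_P\quad\text{a.e. on }Q.$$
Finally, as in \cite[Lemma 2.1]{LO}, partition $\R$ into cubes $Q_k$ such that $f$ is supported in every $3Q_k$. The family $\cS=\{3P:P\in\bigcup_k\mathcal F_{Q_k}\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{suff} gives (a)$\Rightarrow$(c), and (b)$\Rightarrow$(c) is immediate. Since $\a\ge3$, we have $\cN^{\#}_{T,\a}f\le2\cM_Tf$, which gives (e)$\Rightarrow$(a). Three implications remain.

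(c)$\Rightarrow$(d). Let $E=\{|Tf|>\la\}$, and suppose that $m=w(E)>0$. By the Fefferman--Stein inequality \cite{FS}, for some $c_n\ge1$ and all $a>0$,
$$w(\{M_sf>a\})\le c_na^{-s}\int|f|^sMw\le c_na^{-s}\|f\|_{L^s}^s.$$
Take $a^s=2c_n\|f\|_{L^s}^s/m$ and $g=w\chi_{E\cap\{M_sf\le a\}}$. Then $m/2\le\int g\le m$. If neither $f$ nor $g$ vanishes a.e.\ on $Q$, then $Q$ contains a point where $M_sf\le a$ and a point where $Mw\le1$. So Lemma \ref{sep} applies with $r=s$ and $t=b=1$, and
$$\la m/2\le\int|Tf|g\le CK\eta^{-1}am.$$
By the choice of $a$, this is the inequality in (d).

(d)$\Rightarrow$(e). Taking $w=\chi_Q$ with $Q\uparrow\R$ gives the weak type of $T$. Any compact subset of $\{\cM_Tf>3\la\}$ is covered by a finite family $\mathcal R$ as in Lemma \ref{dec}, with $p=\infty$. Let $R_j$ and $h$ be given by that lemma. The sets $E_j=\{x\in R_j:|Th|>\la\}$ have positive measure. Put
$$w=3^{-n}\sum_j\frac{|R_j|}{|E_j|}\chi_{E_j}.$$
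By (\ref{geo}), $Mw\le1$ on $\{h\ne0\}$. Hence
$$3^{-n}\sum_j|R_j|=w(\{|Th|>\la\})\le(B/\la)^s\|f\|_{L^s}^s,$$
and therefore $|\{\cM_Tf>3\la\}|\le5\cdot27^n(B/\la)^s\|f\|_{L^s}^s$.

(e)$\Rightarrow$(b). Let $D$ be the sum of the two weak type norms. The operator $Uf=|Tf|+\cM_Tf$ is sublinear and of weak type $(s,s)$. We will show that
\begin{equation}\label{U}
\cN^{\#}_{U,9}f\le2\cM_Tf+9^nDM_sf.
\end{equation}
Then $U$ satisfies (a) with $\a=9$ and $A=C_nD$, and (b) follows from Proposition \ref{suff} applied to $U$.

For every cube $R$, the weak type of $\cM_T$ gives
\begin{equation}\label{ann}
\|T(f\chi_{9R\setminus3R})\|_{L^\infty(R)}\le\inf_R\cM_T(f\chi_{9R})\le9^nD\av{f}_{s,9R}.
\end{equation}
Let $x\in P$, where $f=0$ a.e.\ on $9P$. Then $\|Tf\|_{L^\infty(3P)}\le\cM_Tf(x)$. Consider any cube $R$ that meets $P$. If $|R|\le|P|$, then $R\subset3P$ and $3R\subset9P$, so
$$\|T(f\chi_{\R\setminus3R})\|_{L^\infty(R)}=\|Tf\|_{L^\infty(R)}\le\cM_Tf(x).$$
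If $|R|>|P|$, then $x\in3R$, and by (\ref{ann}),
\begin{align*}
\|T(f\chi_{\R\setminus3R})\|_{L^\infty(R)}&\le\|T(f\chi_{\R\setminus9R})\|_{L^\infty(3R)}+9^nD\av{f}_{s,9R}\\
&\le\cM_Tf(x)+9^nDM_sf(x).
\end{align*}
Thus $0\le Uf\le2\cM_Tf(x)+9^nDM_sf(x)$ a.e.\ on $P$, which proves (\ref{U}).
\end{proof}

\section{A variation of Theorem \ref{main}}
For sparse forms with $t>1$, essential suprema are replaced by averages. Given $1<p<\infty$, define
\begin{align*}
\cM_{p,T}f(x)&=\sup_{Q\ni x}\av{T(f\chi_{\R\setminus3Q})}_{p,Q},\\
\cN_{p,T}f(x)&=\sup\{\av{Tf}_{p,Q}:\ Q\ni x,\ f=0\text{ a.e. on }3Q\}.
\end{align*}
Lerner \cite[Cor.~3.2]{Le2} proved that if $T$ and $\cM_{p,T}$ are of weak type $(r,r)$, then $T$ has an $(r,p')$-sparse bound with $\eta=\frac1{2\cdot3^n}$ and
\begin{equation}\label{ler}
K=C_n\big(\|T\|_{L^r\to L^{r,\infty}}+\|\cM_{p,T}\|_{L^r\to L^{r,\infty}}\big).
\end{equation}
His proof applies $T$ only to restrictions of $f$, so it is valid on $L^\infty_c$. Here too the truncations can be removed and the implication reversed.

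\begin{theorem}\label{forms}
Let $1\le r<p<\infty$. For a sublinear operator $T$ on $L^\infty_c$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ has an $(r,p')$-sparse bound;
\item[(ii)] $T$ and $\cN_{p,T}$ are of weak type $(r,r)$;
\item[(iii)] $T$ and $\cM_{p,T}$ are of weak type $(r,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\cN_{p,T}\le\cM_{p,T}$, and the cubes $R_j$ of Lemma \ref{dec} lie in $\{\cN_{p,T}h>\la\}$. Hence (ii) and (iii) are equivalent. By (\ref{ler}), they imply (i).

Assume (i), and put $t=p'$. The weak type of $T$ follows as in (c)$\Rightarrow$(d), with $w=\chi_Q$ and with Lemma \ref{sep} used for the pair $(r,t)$. For $\cM_{p,T}$ it suffices to show that
\begin{equation}\label{goal}
m:=\sum_j|R_j|\le C\la^{-r}\|h\|_{L^r}^r
\end{equation}
for $R_j$ and $h$ as in Lemma \ref{dec}.

Choose bounded $g_j\ge0$ supported in $R_j$ with $\av{g_j}_{t,R_j}\le1$ and $\int|Th|g_j>\la|R_j|$. Let $a^r=2\cdot3^n\|h\|_{L^r}^r/m$. Then $H=\{M_rh>a\}$ has measure at most $m/2$. Let $g$ be the sum of those $g_j$ for which $R_j\not\subset H$, so that $\int|Th|g\ge\la m/2$.

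Suppose that neither $h$ nor $g$ vanishes a.e.\ on $Q$. Then $\av{g}_{t,Q}\le3^n$ by (\ref{geo}). Moreover, $3Q$ contains some $R_j\not\subset H$, and so $\av{h}_{r,Q}\le3^na$. Lemma \ref{sep} now gives $\la m/2\le CK\eta^{-1}am$, which is (\ref{goal}).
\end{proof}

\section{An endpoint weighted theorem}
It is observed in \cite{LL} that bounds on $L^p(w)$ for all $w\in A_p$ imply $(r,t)$-sparse bounds whenever both $r>1$ and $t>1$. Condition (d) of Theorem \ref{main} is a weighted description of the endpoint $t=1$. For instance, it shows that the inequality
$$w(\{|Tf|>\la\})\le C\la^{-s}\int|f|^sMw\quad\text{for all weights }w$$
implies (\ref{pw}). The next result preserves the exponent of $f$ exactly, and so reaches the other endpoint $r=1$.

\begin{theorem}\label{A1}
Let $1\le r<\infty$, and let $T$ be sublinear on $L^\infty_c$. Then $T$ has an $(r,p')$-sparse bound for every $p\in(r,\infty)$ if and only if there is a non-decreasing function $\varphi$ such that
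\begin{equation}\label{wk}
\|Tf\|_{L^{r,\infty}(w)}\le\varphi([w]_{A_1})\|f\|_{L^r(w)}\quad(w\in A_1).
\end{equation}
If (\ref{wk}) holds, one can take $K=C_n\varphi(C_np)$ in (\ref{form}).
\end{theorem}

\begin{proof}
The ``only if'' part is known. By \cite[Th.~1.4]{FN}, an $(r,p')$-sparse bound gives the weak type $(r,r)$ for $w\in A_1\cap RH_{(p/r)'}$, with norm controlled by the two characteristics. Every $w\in A_1$ lies in $RH_{1+c_n/[w]_{A_1}}$ with an absolute constant, so it suffices to take $p$ large in terms of $[w]_{A_1}$.

Assume (\ref{wk}). Taking $w=1$ gives the weak type of $T$. In view of (\ref{ler}), it remains to prove (\ref{goal}) with $C=(C_n\varphi(C_np))^r$.

Fix $j$, and let $u^*$ be the non-increasing rearrangement of $Th$ on $R_j$ with respect to normalized measure. Then
$$\la<\av{Th}_{p,R_j}\le\sum_{k\ge1}2^{1-k}u^*(2^{-kp}).$$
Since $\sum_{k\ge1}2^{1-k/2}<5$, there is $k=k(j)\ge1$ with $u^*(2^{-kp})>2^{k/2}\la/5$. Thus $|Th|>2^{k/2}\la/5$ on a set $E_j\subset R_j$ of measure $2^{-kp}|R_j|$.

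For fixed $k$, put $\theta=1-\frac1{4p}$ and
$$\phi_k=2^{kp}\sum_{j:\,k(j)=k}\chi_{E_j},\qquad w_k=1+(M\phi_k)^\theta.$$
By the Coifman--Rochberg theorem \cite{CR}, $[w_k]_{A_1}\le C_n/(1-\theta)=4C_np$. By (\ref{geo}), $w_k\le1+3^n$ on $\{h\ne0\}$. If $k(j)=k$, then $w_k\ge2^{kp\theta}$ a.e.\ on $E_j$, so $w_k(E_j)\ge2^{-k/4}|R_j|$. Therefore (\ref{wk}) yields
$$2^{-k/4}\sum_{j:\,k(j)=k}|R_j|\le(1+3^n)\Big(\frac{5\varphi(4C_np)}{2^{k/2}\la}\Big)^r\|h\|_{L^r}^r.$$
Multiply by $2^{k/4}$ and sum over $k$. The series converges because $r\ge1$, and (\ref{goal}) follows.
\end{proof}

\section{Examples}
The first example concerns the sharpness of our general results. The other two concern an operator for which we know no direct estimate of $\cM_T$ or $\cM^{\#}_{T,\a}$.

\begin{example}\label{ex1}
Let $Q_1=(3,4)^n$ and
$$Tf(x)=\log^+\frac1{|x|_\infty}\int_{Q_1}f.$$
Since $\cM_T\chi_{Q_1}=\infty$ near the origin, (\ref{pw}) fails for every $s$. On the other hand, H\"older's inequality on $(-4,4)^n$ gives a $(1,t)$-sparse bound for every $t>1$. So Theorem \ref{A1} does not extend to $p=\infty$.

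We claim that for $\a>24$, condition (a) holds with $s=1$ if $\la_0$ is replaced by $(24/\a)^n$. Let $f$ be supported in $Q$, with $\int_{Q_1}f\ne0$, and put $V=\max(|Tf|,\cN^{\#}_{T,\a}f)$. A cube $P$ contributes to $\cN^{\#}_{T,\a}f$ only if it meets $(-1,1)^n$ and $Q_1\not\subset\a P$. This forces its side to be at most $11/\a$. Hence $V=0$ outside $(-2,2)^n$, and
$$V(x)\le(\log\a)|Q|\av{f}_{1,Q}\quad\text{for }|x|_\infty>12/\a.$$
If $Q$ misses $(-2,2)^n$ or $|Q|>\a^n$, the first property proves the claim. Otherwise $1\le|Q|\le\a^n$, and the second proves it with $A=\a^n\log\a$. Thus the order of $\la_0$ in $\a$ is optimal.
\end{example}

\begin{example}\label{ex2}
Let $n\ge2$, let $\Omega\in L^\infty(S^{n-1})$ have mean zero, and let $T_\Omega$ be the principal value convolution with $\Omega(x/|x|)|x|^{-n}$. By \cite{CCDO}, $T_\Omega$ has an $(s,1)$-sparse bound with $K=C_ns'\|\Omega\|_\infty$ for every $s>1$. Theorem \ref{main} gives, for $1<s\le2$ and $f\in L^\infty_c$,
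\begin{equation}\label{rough}
|T_\Omega f|+\cM_{T_\Omega}f\le C_ns'\|\Omega\|_\infty\sum_{Q\in\cS}\av{f}_{s,Q}\chi_Q\quad\text{a.e.}
\end{equation}
In particular, $\cM_{T_\Omega}$ is bounded on $L^p$ for all $1<p<\infty$.

The usual maximal truncation satisfies
$$T^\star_\Omega f\le\cM_{T_\Omega}f+C_n\|\Omega\|_\infty Mf,$$
because $T_\Omega(f\chi_{\R\setminus3Q})$ is continuous on $Q$. Applying (\ref{rough}) and the sparse bound for $M$, we see that $T^\star_\Omega$ satisfies (c). Hence it obeys the bound (\ref{rough}) too. This complements the $(s,s)$- and $(1,s)$-sparse bounds for $T^\star_\Omega$ in \cite{DHL} and \cite{W}.
\end{example}

\begin{example}\label{ex3}
Two questions are left open in \cite{Le2}: whether $\cM_{T_\Omega}$ is of weak type $(1,1)$, and whether the factor $s'$ above can be improved. We answer both in the negative.

Let $N\ge2$, $Y=\{1,\dots,N\}^n$ and $Z=Y+(\frac12,\dots,\frac12)$. Let $B$ be the ball of radius $\varepsilon=c_nN^{-2}$ centered at the origin, with $c_n$ small. The directions of the vectors $u-v$, where $u\in Z+B$ and $v\in Y+B$, lie in at most $(2N)^n$ spherical caps of radius $C_n\varepsilon$. These caps cover at most half of the sphere. So there is $\Omega_N$ with mean zero and $\|\Omega_N\|_\infty=1$ that equals $1$ on all the caps.

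Let $f,g\ge0$ be supported in $Y+B$ and $Z+B$ respectively, with integral $\mu$ over each of the balls. Then
\begin{equation}\label{low}
\int gT_{\Omega_N}f\ge c\mu^2\sum_{z\in Z}\sum_{y\in Y}|z-y|^{-n}\ge c\mu^2N^n\log N.
\end{equation}
Take $f_N=|B|^{-1}\chi_{Y+B}$ and $g_N=|B|^{-1}\chi_{Z+B}$. A cube $Q$ that meets both supports has side at least $\frac14$. Hence $\av{f_N}_{s,Q}\le C_nN^{2n/s'}$ and $\av{g_N}_{1,Q}\le C_n$. If $T_\Omega$ has an $(s,1)$-sparse bound with $1\le s\le2$, then Lemma \ref{sep} with $m=N^n$ gives
\begin{equation}\label{up}
N^{-n}\Big|\int g_NT_\Omega f_N\Big|\le C_nK\eta^{-1}N^{2n/s'}.
\end{equation}
For $s>1$, $N=\lceil e^{s'}\rceil$ and $\Omega=\Omega_N$, the estimates (\ref{low}) and (\ref{up}) force $K\ge c_n\eta s'$. So the factor $s'$ in (\ref{rough}) is sharp.

Now consider the functionals $\Omega\mapsto N^{-n}\int g_NT_\Omega f_N$ on the space of bounded $\Omega$ with mean zero. By (\ref{low}), their norms are unbounded. The Banach--Steinhaus theorem provides a single $\Omega$ for which (\ref{up}) fails when $s=1$, whatever $K$ and $\eta$ are. This $T_\Omega$ has no $(1,1)$-sparse bound. It is of weak type $(1,1)$ by Seeger's theorem \cite{S}, so by Theorem \ref{main} the operator $\cM_{T_\Omega}$ is not.
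\end{example}

\begin{remark}
The linear $A_2$ bound, which (\ref{pw}) with $s=1$ would give, fails as well. Let $N$ be large and $\delta=1/\log N$. Let $d_0$ and $d_1$ be the distances to ${\mathbb Z}^n$ and ${\mathbb Z}^n+(\frac12,\dots,\frac12)$, and put
$$v_i=\max(1,\delta^{1/2}d_i^{\,\delta-n}),\qquad w=v_1/v_0.$$
Note that $v_i=1$ where $d_i\ge\frac1{10}$. On cubes of side at least $\frac14$, both $w$ and $w^{-1}$ have average $O(\delta^{-1/2})$. On a smaller cube, $w$ or $w^{-1}$ is a translate of $\max(1,\delta^{1/2}|x|^{\delta-n})$, whose $A_1$ characteristic is $O(\delta^{-1})$. Thus $[w]_{A_2}\le C_n\delta^{-1}$.

Apply (\ref{low}) to $f=v_0\chi_{Y+B}$ and $g=v_1\chi_{Z+B}$. Here $\mu\ge c\delta^{-1/2}\varepsilon^\delta\ge c'\delta^{-1/2}$, and $\|f\|_{L^2(w)}^2=\|g\|_{L^2(w^{-1})}^2=\mu N^n$. Therefore
$$\|T_{\Omega_N}\|_{L^2(w)\to L^2(w)}\ge c\mu\log N\ge c'\delta^{-3/2}.$$
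So the exponent $2$ in the bound $C_n\|\Omega\|_\infty[w]_{A_2}^2$ of \cite{HRT} cannot be lowered below $3/2$. We do not determine the optimal exponent.
\end{remark}

\end{document}
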